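\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\stHom}{$\ast$-homomorphism}
\newcommand{\CuSgp}{$\mathrm{Cu}$-semigroup}
\newcommand{\andSep}{\quad\text{and}\quad}
\DeclareMathOperator{\Cu}{Cu}

\title[A characterization of the Global Glimm Property]
{A short proof of the Thiel--Vilalta characterization of the Global Glimm Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 19K14}

\begin{document}

\begin{abstract}
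Thiel and Vilalta proved that the Global Glimm Property of a \ca{} amounts to nowhere scatteredness together with two conditions on the Cuntz semigroup, \emph{ideal-filteredness} and \emph{property~(V)}.
We give a short proof of this theorem.
The main point is that the two conditions allow one to merge any two halvings of a Cuntz class into one, so that finitely many can be merged by induction.

Our argument involves no lifting from quotients, and it removes the axiom~(O8) from the underlying result on abstract Cuntz semigroups.
\end{abstract}

\maketitle

\section{Introduction}

By a lemma of Glimm \cite{Gli61}, an irreducible representation of dimension at least~$k$ gives rise to a nonzero \stHom{} from the cone $C_0((0,1],M_k)$ into the \ca{} being represented.
The \emph{Global Glimm Property} of Kirchberg and R{\o}rdam \cite{KR02} asks for such maps with almost full image in hereditary subalgebras;
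see Definition~\ref{dfn:GGP}.
It is exactly what a weakly purely infinite \ca{} needs in order to be purely infinite, \cite[Proposition~4.15]{KR02}.

The property rules out nonzero elementary ideal-quotients, that is, it forces the algebra to be \emph{nowhere scattered} \cite{TV24a}.
Whether this is the only obstruction is the \emph{Global Glimm Problem}.
Positive answers were found for Hausdorff, finite-dimensional primitive ideal spaces \cite{BK04}, for real rank zero \cite{ER06}, for stable rank one \cite{APRT22}, and for topological dimension zero \cite{NTV26}.

In \cite{TV23}, Thiel and Vilalta determined what separates the two notions.
They translated them into $(2,\omega)$-divisibility and weak $(2,\omega)$-divisibility of the Cuntz semigroup, and showed that the difference consists of two order-theoretic conditions, recalled in Definitions~\ref{dfn:IF} and~\ref{dfn:V}.
Here we give a short proof of their two main theorems.
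The first is \cite[Theorem~6.3]{TV23}, where a further axiom (O8) is assumed.

\begin{thmIntro}[\ref{thm:Cu}]
\label{thm:A}
For \CuSgp{s} with \textup{(O5)--(O7)}, $(2,\omega)$-divisibility is equivalent to the conjunction of weak $(2,\omega)$-divisibility, ideal-filteredness and property~\textup{(V)}.
The sufficiency of these three conditions requires only \textup{(O5)}.
\end{thmIntro}

The second is \cite[Theorem~7.1]{TV23}.

\begin{thmIntro}[\ref{thm:main}]
\label{thm:B}
The following conditions on a \ca{} $A$ are equivalent:
\begin{enumerate}
\item the Global Glimm Property holds for $A$;
\item $\Cu(A)$ is $(2,\omega)$-divisible;
\item $\Cu(A)$ is ideal-filtered, has property~\textup{(V)}, and is weakly $(2,\omega)$-divisible;
\item $\Cu(A)$ is ideal-filtered and has property~\textup{(V)}, and $A$ is nowhere scattered.
\end{enumerate}
\end{thmIntro}

Call $u$ a \emph{halving} of $x$ if $2u\leq x$.
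Weak divisibility provides $n$ halvings that together almost generate the ideal of $x$, and the task is to achieve $n=1$.
The proof in \cite{TV23} first reduces to $n=2$, and then applies property~(V) once.
That reduction, \cite[Proposition~6.2]{TV23}, is its technical core.
It shows that a certain complement absorbs all multiples of the given halvings modulo an ideal, and it lifts the resulting relation by means of (O8) and \cite[Proposition~7.8]{TV24a}.
The reduction is used again in \cite{NTV26}.
We refer to the survey \cite{Vil25} for a discussion of the original proof, and to \cite[Theorem~7.14]{TV24b} for a related characterization by soft elements.

We observe that the reduction can be skipped.
Property~(V) can be applied to \emph{any} two halvings, and it leads to another halving (Lemma~\ref{lma:merge}).
Induction on $n$ then finishes the proof.

The remaining implications are also shortened.
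A single lemma on lower bounds (Lemma~\ref{lma:lower}) yields both the passage from $A$ to its stabilization, in Section~\ref{sec:Glimm}, and the necessity of ideal-filteredness, in Section~\ref{sec:IFV}.
It takes the place of the theory of scales in \cite[3.3--3.5]{TV23} and of the reformulations of ideal-filteredness in \cite[4.5--4.9]{TV23}.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:Div} and~\ref{sec:Main}.

No result of \cite{TV23} is assumed, but several of our steps come from there, as we point out along the way.
Besides standard facts on Cuntz semigroups, we quote only the description of nowhere scatteredness from \cite{TV24a}.
As in \cite{TV23}, it serves only to identify (3) with~(4).

\section{Preliminaries}
\label{sec:Prelim}

\begin{pgr}
\label{pgr:Cu}
In a partially ordered set, $x\ll y$ means that every increasing sequence whose supremum dominates $y$ has a term that dominates $x$.
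A \emph{\CuSgp{}} is a positively ordered abelian monoid $S$ in which increasing sequences have suprema, each element is the supremum of a $\ll$-increasing sequence, and addition preserves $\ll$ and suprema of increasing sequences.
We consider three further axioms:
\begin{itemize}
\item[(O5)] If $x+y\leq z$, $x'\ll x$ and $y'\ll y$, then some $c$ satisfies $x'+c\leq z\leq x+c$ and $y'\ll c$.
\item[(O6)] If $x'\ll x\leq y_1+y_2$, then $x'\ll e_1+e_2$ for some $e_j$ with $e_j\ll x,y_j$.
\item[(O7)] If $x_j'\ll x_j\ll y$ for $j=1,2$, then some $z$ satisfies $x_1',x_2'\ll z\ll y,\,x_1+x_2$.
\end{itemize}

Put $\infty x:=\sup_n nx$, and note that $x\leq\infty y$ implies $\infty x\leq\infty y$.
The following consequences of the definition will be used without comment.
If $v\ll x$, then $v\ll w\ll x$ for some $w$.
If $v\ll x_1+\ldots+x_n$, then $v\ll x_1'+\ldots+x_n'$ for some $x_j'\ll x_j$.
If $v\ll\infty x$, then $v\ll nx$ for some $n$, and hence $v\ll\infty x'$ for some $x'\ll x$.
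\end{pgr}

\begin{pgr}
Following \cite[Definition~5.1]{RR13}, we call $x\in S$ \emph{weakly $(2,\omega)$-divisible} if each $x'\ll x$ satisfies $x'\leq u_1+\ldots+u_n$ for some $u_j$ with $2u_j\leq x$.
We call $x$ \emph{$(2,\omega)$-divisible} if each $x'\ll x$ satisfies $x'\leq\infty u$ for some $u$ with $2u\leq x$.
The same terms apply to $S$ when they apply to all its elements.
By~\ref{pgr:Cu}, $x$ is $(2,\omega)$-divisible exactly when
\begin{equation}
\label{eq:div}
v\ll\infty x \quad\Longrightarrow\quad v\ll\infty u \ \text{ for some $u$ with } 2u\leq x.
\end{equation}
\end{pgr}

\begin{pgr}
\label{pgr:CuA}
Let $A$ be a \ca, viewed as a corner of $A\otimes\KK$.
For $a,b\in(A\otimes\KK)_+$, write $a\precsim b$ if $a$ is a limit of elements $rbr^*$.
The associated equivalence classes $[a]$, added orthogonally, form the \emph{Cuntz semigroup} $\Cu(A)$.
It is a \CuSgp{} \cite{CEI08} with (O5)--(O7);
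see \cite[Proposition~4.6]{APT18}, \cite[Proposition~5.1.1]{Rob13} and \cite[Proposition~2.2]{APRT21}.
We need three standard facts:
\begin{enumerate}
\item[(a)] We have $x\ll[a]$ if and only if $x\leq[(a-\varepsilon)_+]$ for some $\varepsilon>0$.
\item[(b)] We have $[a]\leq\infty[b]$ if and only if $a$ lies in the closed ideal generated by $b$.
\item[(c)] Let $a\in A_+$ and $b\in(A\otimes\KK)_+$ with $b\precsim a$, and let $\varepsilon>0$.
Then there is a \stHom{} $\theta$ from the hereditary subalgebra generated by $(b-\varepsilon)_+$ to $\overline{aAa}$ such that $[\theta(t)]=[t]$ for all positive $t$.
\end{enumerate}
For (a) and (b), see \cite{CEI08} and \cite[Section~5.1]{APT18}.
For (c), R{\o}rdam's lemma (\cite[Proposition~2.4]{Ror92}, \cite[Lemma~2.2]{KR02}) gives $r$ with $r^*r=(b-\varepsilon)_+$ and $rr^*\in\overline{aAa}$, and one sets $\theta(t):=wtw^*$, where $r=w|r|$ is the polar decomposition.
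\end{pgr}

\section{Divisibility and the Global Glimm Property}
\label{sec:Glimm}

In this section we show that divisibility produces large common lower bounds (Lemma~\ref{lma:lower}).
From this we recover the translation of the Global Glimm Property given in \cite[Theorem~3.6]{TV23};
see Theorem~\ref{thm:translation}.

\begin{dfn}[{\cite[Definition~4.12]{KR02}}]
\label{dfn:GGP}
The \emph{Global Glimm Property} holds for a \ca{} $A$ if, given $a\in A_+$, $k\geq2$ and $\varepsilon>0$, the closed ideal generated by the image of some \stHom{} $C_0((0,1],M_k)\to\overline{aAa}$ contains $(a-\varepsilon)_+$.
\end{dfn}

The next proof iterates the use of (O6) and (O7) in \cite[Proposition~4.10]{TV23}, in the manner of \cite[Proposition~4.7]{TV23}.

\begin{lma}
\label{lma:lower}
Let $S$ be a \CuSgp{} with \textup{(O6)} and \textup{(O7)}, and let $v,s,y\in S$ satisfy $v\ll\infty s$ and $s\leq\infty y$.
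If all elements below $s$ are $(2,\omega)$-divisible, then there is $z\in S$ with
\[
z\ll s,y \andSep v\ll\infty z.
\]
\end{lma}
\begin{proof}
There are elements $z\ll s$ with $v\ll\infty z$, and each satisfies $z\ll2^ny$ for some $n\geq0$.
Choose $z$ so that $n$ is minimal.
We need to see that $n=0$, so suppose that $n>0$ and put $t:=2^{n-1}y$.

By \eqref{eq:div}, there are $d'\ll d$ with $2d\leq z$ and $v\ll\infty d'$.
Since $d\leq t+t$, (O6) gives elements with
\[
e_j'\ll e_j\ll d,t \quad (j=1,2) \andSep d'\leq e_1'+e_2'.
\]
By (O7), there is $f$ with $e_1',e_2'\ll f\ll t,\,e_1+e_2$.
Then $f\ll 2d\leq z\leq s$, and $v\ll\infty f$ because $d'\leq2f$.
As $f\ll 2^{n-1}y$, this contradicts the minimality of $n$.
\end{proof}

Below, $\iota$ is the identity function on $(0,1]$.
The construction of maps from cones goes back to Robert and R{\o}rdam \cite[Lemma~2.4, Theorem~5.3]{RR13}.

\begin{thm}
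\label{thm:translation}
The Global Glimm Property for a \ca{} $A$ is equivalent to $(2,\omega)$-divisibility of $\Cu(A)$.
\end{thm}
\begin{proof}
Assume the Global Glimm Property.
We first show that $z=[b]$ is $(2,\omega)$-divisible whenever $z\leq[a]$ for some $a\in A_+$.
Given $z'\ll z$, pick $\varepsilon>0$ with $z'\leq[(b-2\varepsilon)_+]$.
With $\theta$ as in \ref{pgr:CuA}(c), the element $c:=\theta((b-\varepsilon)_+)\in A_+$ satisfies
\[
z'\leq[(c-\varepsilon)_+] \andSep [c]\leq z.
\]
Take $\varphi\colon C_0((0,1],M_2)\to\overline{cAc}$ as in Definition~\ref{dfn:GGP}.
The elements $\varphi(\iota\otimes e_{11})$ and $\varphi(\iota\otimes e_{22})$ are orthogonal, have the same class $u$, and each generates the same closed ideal as the image of $\varphi$.
Thus $2u\leq z$ and $z'\leq\infty u$.

Now let $x'\ll x=[b]$ be arbitrary.
Let $b_{ii}\in A_+$ be the diagonal entries of $b$, and put $a:=\sum_i2^{-i}b_{ii}\in A_+$.
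For a closed ideal $I$ of $A$, both $b\in I\otimes\KK$ and $a\in I$ say that all $b_{ii}$ lie in $I$.
Hence $\infty[a]=\infty x$.
By the first paragraph, Lemma~\ref{lma:lower} applies with $s=[a]$ and gives $z\ll[a],x$ with $x'\ll\infty z$.
Since $z$ is $(2,\omega)$-divisible, there is $u$ with $2u\leq z\leq x$ and $x'\ll\infty u$.

Conversely, assume that $\Cu(A)$ is $(2,\omega)$-divisible, and let $a\in A_+$, $k\geq2$ and $\varepsilon>0$.
Repeated use of \eqref{eq:div} gives a positive contraction $b\in A\otimes\KK$ and $\delta>0$ with
\[
k[b]\leq[a] \andSep [(a-\varepsilon)_+]\leq\infty[(b-\delta)_+].
\]
Identify $\KK\otimes M_k$ with $\KK$, and take $\theta$ as in \ref{pgr:CuA}(c) for $b\otimes1_k\precsim a$ and $\delta$.
Then
\[
\varphi(f\otimes m):=\theta\big(f((b-\delta)_+)\otimes m\big)
\]
defines a \stHom{} $C_0((0,1],M_k)\to\overline{aAa}$ with $[\varphi(\iota\otimes e_{11})]=[(b-\delta)_+]$.
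By \ref{pgr:CuA}(b), the closed ideal generated by its image contains $(a-\varepsilon)_+$.
\end{proof}

\section{Ideal-filteredness and property (V)}
\label{sec:IFV}

In this section we recall the two conditions of Thiel and Vilalta, and we check that both follow from divisibility, as in \cite[Propositions~4.10 and~5.3]{TV23}.

\begin{dfn}[{\cite[Definition~4.1]{TV23}}]
\label{dfn:IF}
A \CuSgp{} is \emph{ideal-filtered} if, whenever $v\ll w\ll\infty x,\infty y$, some $z\ll x,y$ satisfies $v\ll\infty z$.
\end{dfn}

Inserting an element between $v$ and $w$, we see that the same conclusion then holds whenever $v\ll w\leq\infty x,\infty y$.

\begin{dfn}[{\cite[Definition~5.1]{TV23}}]
\label{dfn:V}
A \CuSgp{} has \emph{property~(V)} if, whenever
\[
d_j'\ll d_j\ll c \andSep c+d_j\ll x \qquad (j=1,2),
\]
some $y$ and $z$ satisfy $y+z\leq x$ and $d_1'+d_2'\leq\infty y,\infty z$.
\end{dfn}

\begin{prp}
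\label{prp:necessary}
Let $S$ be a $(2,\omega)$-divisible \CuSgp{} with \textup{(O6)} and \textup{(O7)}.
Then $S$ is weakly $(2,\omega)$-divisible and ideal-filtered, and it has property~\textup{(V)}.
\end{prp}
\begin{proof}
If $x'\ll x$, then \eqref{eq:div} gives $u$ and $n$ with $2u\leq x$ and $x'\leq nu$.
This is weak divisibility.

Let $v\ll w\ll\infty x,\infty y$.
Lemma~\ref{lma:lower} gives $s\ll w,x$ with $v\ll\infty s$.
Since $s\leq\infty y$, it also gives $z\ll s,y$ with $v\ll\infty z$.
Thus $S$ is ideal-filtered.

In the situation of Definition~\ref{dfn:V} we have $d_1'+d_2'\ll\infty x$.
Take $u$ as in \eqref{eq:div} and put $y=z=u$.
\end{proof}

\section{From weak divisibility to divisibility}
\label{sec:Div}

This section contains the main step, Lemma~\ref{lma:merge}, from which Theorem~\ref{thm:A} follows at once.
Given an element $x$ of a \CuSgp{} $S$, we collect what a single halving of $x$ can reach:
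\[
H(x):=\big\{v\in S : v\ll\infty u \text{ for some $u\in S$ with } 2u\leq x\big\}.
\]

\begin{lma}
\label{lma:merge}
Let $S$ be an ideal-filtered \CuSgp{} with \textup{(O5)} and property~\textup{(V)}.
Then $H(x)$ is closed under addition for every $x\in S$.
\end{lma}
\begin{proof}
Throughout, $j=1,2$.
Let $v_j\ll\infty a_j$ and $2a_j\leq x$.
Choose elements with
\[
b_j\ll e_j\ll a_j \andSep v_j\ll w_j\ll\infty b_j.
\]
Applied to $e_j+a_j\leq x$, with $b_j\ll e_j$ and $e_j\ll a_j$, (O5) gives $c_j$ such that $e_j\ll c_j$ and
\[
b_j+c_j\leq x\leq e_j+c_j\leq2c_j.
\]
Ideal-filteredness, applied to $b_1+b_2\ll a_1+a_2\leq\infty c_1,\infty c_2$, gives $c$ with
\[
c\ll c_1,c_2 \andSep b_1+b_2\ll\infty c.
\]
Applied to $w_j\ll\infty b_j\leq\infty b_j,\infty c$, it gives $d_j$ with
\[
d_j\ll b_j,c \andSep w_j\ll\infty d_j.
\]
Pick $d_j'\ll d_j$ with $w_j\leq\infty d_j'$.
Since $d_j\ll c$ and $c+d_j\ll c_j+b_j\leq x$, property~(V) provides $y$ and $z$ such that $y+z\leq x$ and
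\[
v_1+v_2\ll w_1+w_2\leq\infty(d_1'+d_2')\leq\infty y,\infty z.
\]
A last application of ideal-filteredness gives $u\ll y,z$ with $v_1+v_2\ll\infty u$.
Then $2u\leq y+z\leq x$, and so $v_1+v_2\in H(x)$.
\end{proof}

\begin{thm}
\label{thm:Cu}
Let $S$ be a \CuSgp{} with \textup{(O5)}.
If $S$ is weakly $(2,\omega)$-divisible, ideal-filtered and has property~\textup{(V)}, then it is $(2,\omega)$-divisible.
The converse holds if $S$ also satisfies \textup{(O6)} and \textup{(O7)}.
\end{thm}
\begin{proof}
Let $x'\ll x$, and pick $x''$ with $x'\ll x''\ll x$.
Weak divisibility, applied to $x''$, gives $u_1,\ldots,u_n$ with $2u_j\leq x$ and $x'\ll u_1+\ldots+u_n$.
Choose $u_j'\ll u_j$ with $x'\leq u_1'+\ldots+u_n'$.
Each $u_j'$ lies in $H(x)$, and by Lemma~\ref{lma:merge} so does their sum.
Thus $x'\leq\infty u$ for some $u$ with $2u\leq x$.

The converse is Proposition~\ref{prp:necessary}.
\end{proof}

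\begin{rmk}
The elements $c_j$ and $c$ in Lemma~\ref{lma:merge} are constructed as in \cite[Lemmas~2.2 and~6.1]{TV23}, and the passage from property~(V) to $u$ is the end of the proof of \cite[Theorem~6.3]{TV23}.
What is new is that these steps can be joined directly, for two arbitrary halvings, and then iterated.
We neither use nor reprove \cite[Proposition~6.2]{TV23}, which remains of independent interest because it does not assume property~(V).
\end{rmk}

\section{The characterization of the Global Glimm Property}
\label{sec:Main}

We now combine the preceding results to obtain Theorem~\ref{thm:B}.

\begin{thm}
\label{thm:main}
For every \ca{} $A$, conditions \textup{(1)--(4)} of Theorem~\ref{thm:B} are equivalent.
\end{thm}
\begin{proof}
Theorem~\ref{thm:translation} identifies (1) with (2).
Since $\Cu(A)$ satisfies (O5)--(O7), Theorem~\ref{thm:Cu} identifies (2) with (3).
Lastly, \cite[Theorem~8.9]{TV24a} states that weak $(2,\omega)$-divisibility of $\Cu(A)$ is equivalent to nowhere scatteredness of $A$, which identifies (3) with (4).
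\end{proof}

\end{document}
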